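\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{procbox}[1]{\begin{mdframed}[nobreak=true]\begin{center}#1\end{center}\noindent\ignorespaces}{\end{mdframed}}

\newcommand{\DB}{\mathsf{DB}}
\newcommand{\EDB}{\mathsf{EDB}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Setup}{\mathsf{Setup}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Build}{\texttt{Build}}
\newcommand{\Probe}{\texttt{Probe}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

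\title{Ideal Searchable Symmetric Encryption:\\ Linear Storage with Constant Locality and Read Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Searchable Symmetric Encryption (SSE) lets a client keep an encrypted index on an untrusted server and retrieve the list of documents that match a keyword. Its cost is measured by the size of the index, the number of contiguous intervals accessed by a search (the locality), and the number of words accessed per result (the read efficiency). Cash and Tessaro (EUROCRYPT'14) proved that the three cannot all be optimal for read-only schemes whose reads barely overlap. Later work has tried to get as close to this point as possible. For arbitrary databases of size $N$, with linear storage and constant locality, the best known read efficiency is $O(\log^{\eps}N)$. It is due to Minaud and Reichle (CRYPTO'22), whose searches update an oblivious RAM on the server.

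We show that, when searches may write, the optimal point itself is attainable. From one-way functions we construct an adaptively secure SSE scheme with linear storage, constant locality and constant read efficiency, with no restriction on list lengths. The client keeps only a key, and the server writes $O(1)$ words the first time each keyword is searched. Our starting point is the sub-block permutation that Blocki and Zhang used to build amortized locally decodable codes. We combine it with a new table whose contents are always evenly spread and whose access pattern is exactly independent of how full it is. As consequences we obtain constant page efficiency with no client stash, and a dynamic scheme with the same search costs.
\end{abstract}

\section{Introduction}\label{sect:intro}
A Searchable Symmetric Encryption (SSE) scheme \cite{SWP00,CGKO06} stores a database $\DB$ on an untrusted server. The database maps each keyword $w$ to a list $\DB(w)$ of document identifiers, and the lists have total length at most $N$. The client, who holds a short key, can later recover $\DB(w)$ for any $w$. The server may learn $N$, which searches repeat, and the length of each list that is retrieved. It should learn nothing else. In particular, it should not learn the lengths of the lists that have not been searched.

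This last requirement constrains the layout of memory. If the lists are stored one after another, then the address of a list reveals the lengths of others. If every identifier is sent to a random address, then a search makes one random access per result. Cash and Tessaro \cite{CT14} captured the conflict with three parameters: the \emph{storage} of the server, the \emph{locality} (the number of contiguous intervals accessed by a search) and the \emph{read efficiency} (the number of words accessed, divided by $|\DB(w)|$). We call a scheme \emph{ideal} if it has storage $O(N)$, locality $O(1)$ and read efficiency $O(1)$.

Cash and Tessaro proved a lower bound which is often summarized by saying that ideal SSE is impossible. Their theorem concerns an index that never changes, and it assumes a bound on the overlap between the reads of different searches. Asharov, Segev and Shahaf \cite{ASS18} proved further lower bounds for two frameworks of read-only schemes.

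On the constructive side, Asharov, Naor, Segev and Shahaf \cite{ANSS16} achieved linear storage and constant locality with read efficiency $\tilde O(\log N)$. Demertzis, Papadopoulos and Papamanthou \cite{DPP18} reduced this to $O(\log^{2/3+\eps}N)$ by letting searches write to the server, through an oblivious RAM (ORAM). In the same model, Minaud and Reichle \cite{MR22} reached $O(\log^{\eps}N)$ for every constant $\eps>0$. To our knowledge this is the best bound for arbitrary databases. Smaller bounds are known when long lists are forbidden, but these are not constant either (see Table~\ref{tab:compare} and Appendix~\ref{app:related}). The following question has remained.

\medskip
\emph{What is the best read efficiency of an SSE scheme with linear storage and constant locality? Can it be a constant for every database?}

\subsection{Our Contributions}
We settle the question in the model of \cite{DPP18,MR22}, where a search may update the memory of the server.

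\begin{informal}[Informal, see Theorem~\ref{thm:main}]
If one-way functions exist, then there is an ideal, adaptively secure SSE scheme for arbitrary databases. A search for $w$ reads two intervals of $O(|\DB(w)|)$ words and $O(1)$ further words. The first search for $w$ also writes $O(1)$ words.
\end{informal}

All three bounds hold in the worst case and are optimal up to constant factors, which we have not tried to minimize. The scheme uses no ORAM, and the encrypted lists are never moved or rewritten. The client stores only a key, and a search takes at most two round trips. There is no conflict with \cite{CT14,ASS18}, since our reads overlap and depend on earlier searches. We make no claim about schemes that keep no state at all between searches.

\begin{table}[ht]
\centering\small
\begin{tabular}{llllll}
\hline
Scheme & Storage & Locality & Read efficiency & Longest list & Searches write\\
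\hline
\cite{CT14} & $O(N\log N)$ & $O(\log N)$ & $O(1)$ & any & no\\
\cite{ANSS16} & $O(N\log N)$ & $O(1)$ & $O(1)$ & any & no\\
\cite{ANSS16} & $O(N)$ & $O(1)$ & $\tilde O(\log N)$ & any & no\\
\cite{ANSS16} & $O(N)$ & $O(1)$ & $\tilde O(\log\log N)$ & $N^{1-1/\log\log N}$ & no\\
\cite{ASS18} & $O(N)$ & $O(1)$ & $\tilde O(\log\log\log N)$ & $N^{1-1/\log\log\log N}$ & no\\
\cite{DPP18} & $O(N)$ & $O(1)$ & $O(\log^{2/3+\eps}N)$ & any & ORAM\\
\cite{MR22} & $O(N)$ & $O(1)$ & $O(\log^{\eps}N)$ & any & ORAM\\
This work & $O(N)$ & $O(1)$ & $O(1)$ & any & $O(1)$ words\\
\hline
\end{tabular}
\caption{Memory-efficient SSE for a database of size $N$.}\label{tab:compare}
\end{table}

The theorem also improves on two neighboring results. Bossuat et al.\ \cite{BBFMR21} obtained linear storage and constant \emph{page efficiency}, at the price of a stash of $\omega(\log\lambda)$ pages at the client. Minaud and Reichle \cite{MR22} obtained a \emph{dynamic} local scheme with read efficiency $\tilde O(\log\log N)$, provided that no list is too long.

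\begin{informal}[Informal, see Corollaries~\ref{cor:page} and~\ref{cor:dynamic}]
Our scheme has constant page efficiency for all page sizes at once, with no stash. It can also support insertions, at constant expected amortized cost, while searches remain ideal.
\end{informal}

\subsection{Technical Overview}
\paragraph*{Recalling the Blocki--Zhang Permutation}
Private-key locally decodable codes protect a codeword by permuting its bits secretly and masking them \cite{Lip94,OPS07}. This spreads the errors evenly, but it scatters the reads of the decoder. Blocki and Zhang \cite{BZ25} permute at an intermediate granularity instead. They move \emph{sub-blocks} of consecutive bits as units, so that the cost of finding a sub-block is amortized over its contents. They also make each block consist of $\omega(\log\lambda)$ sub-blocks, so that the number of errors in a block still concentrates.

SSE faces the same tension, with the load on a region of memory in place of the number of errors. Our sub-blocks are the lists, with lengths rounded up to powers of two as in \cite{CT14,ANSS16}. Class $j$ consists of the lists of rounded length about $N/2^j$, and it has $2^j$ \emph{slots}. Our blocks are \emph{groups} of polylogarithmically many consecutive slots. We send each list to a random group, permute the lists secretly within the group, and mask everything. Four difficulties arise that have no counterpart for codes.

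\paragraph*{Challenge 1: Sub-blocks of All Sizes Share One Array}
Giving each class its own array costs $N\log N$ storage, and sizing these arrays to fit the database would leak the number of lists in each class. We therefore superimpose the classes. The slots of class $j$ are the $2^j$ dyadic intervals at depth $j$ of a single array of size $O(N)$. A list may occupy any cells of its slot. Suppose that every class is \emph{balanced}, meaning that each dyadic interval receives at most a constant multiple of its fair share of that class, plus $O(1)$ lists. The fair shares sum to a constant fraction of the interval, and the additive terms form a geometric series. Hence everything fits.

\paragraph*{Challenge 2: A Balanced Placement Reveals Its Own Density}
Independent random slots are not balanced inside a group. To place $c$ lists in $m$ slots in a balanced way, we cut the slots into $c$ \emph{windows} and put one list at a random slot of each window. The first search then reads a uniformly random slot. Later searches, however, never return to a window that has been used, and the server can estimate $c$ from these missing collisions.

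We put the collisions back. If $u$ windows have been used, a uniformly random slot would hit one of them with probability $u/c$. Suppose that the requested list is also available in a \emph{backup table} with probability $f\ge u/c$. In that case the read from the windows is a dummy, and we may aim it wherever we like. We aim it at a used window with probability $u/(cf)$. This makes the slot \emph{exactly} uniform. At the $k$th search we have $u<k$, so a backup table that holds $O(k)$ random lists suffices. Its size depends on the public number $k$ and not on the secret $c$.

\paragraph*{Challenge 3: The Number of Backup Tables Is Secret}
We prepare one backup table for each power of two $k\le c$. Each is read like a square-root ORAM \cite{GO96} within a single epoch, so it is never rebuilt. The tables have total size $O(c)$, and we must store them without revealing where they end. We concatenate them and send position $y$ to the slot obtained by reversing the bits of $y$. This map is public and does not depend on $c$, and \emph{every} prefix of it is balanced \cite{vdC35}. The server never sees where the prefix ends, because at most $c$ distinct lists can be searched.

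\paragraph*{Challenge 4: Remembering the Used Windows}
To aim a dummy read, the client must know the earlier searches. Fetching this history obliviously would seem to require an ORAM. Here the intermediate granularity is essential. A group has $\Theta(\log^3N)$ slots. This is enough for its load to concentrate, and few enough that its entire history fits in a single encrypted word. The identity of the group is uniformly random and can be revealed. A class with fewer slots forms one group, and needs no concentration at all.

\paragraph*{Putting It All Together}
A search looks up the class and group of its keyword in a dictionary, fetches the history of that group, and reads two slots. The server records the two slots and reads them again if the keyword is repeated. The lookups cost $O(1)$ words, which is amortized over the consecutive words of the list.

\subsection{Preliminaries}
\paragraph*{Notation}
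Logarithms are to base $2$, and $[n]:=\{0,\dots,n-1\}$. An \emph{aligned run} of length $2^r$ is a set of the form $\{a2^r,\dots,(a+1)2^r-1\}$. The security parameter is $\lambda$. A \emph{word} has $b$ bits, where $\lambda\le b\le\poly(\lambda)$, and a keyword or identifier occupies one word. A database maps each keyword $w$ to a set $\DB(w)$ of identifiers, called its list. The number $N$ is a public bound on $\sum_w|\DB(w)|$, and $\lambda\le N\le\poly(\lambda)$. Thus any $\poly(\log N)$ bits fit in one word when $\lambda$ is large, a fact that we will use.

\begin{definition}[SSE]
An SSE scheme consists of a probabilistic polynomial time (PPT) algorithm $\Setup(1^\lambda,N,\DB)$, which outputs a key $\sk$ and an array $\EDB$ of words, and a polynomial time protocol $\Search$. In this protocol the client has input $(\sk,w)$, and the server is deterministic and may read and write $\EDB$. Searches run one at a time, and the client retains only $\sk$ between them. The scheme is \emph{correct} if, for every PPT adversary that chooses $\DB$ and then chooses searches adaptively, the client outputs $\DB(w)$ in every search except with negligible probability.
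\end{definition}

\begin{definition}[Adaptive Security \cite{CGKO06}]\label{def:security}
In the \emph{real} experiment, an adversary chooses $\DB$ and receives $\EDB$. It then chooses keywords adaptively, and receives the transcript of each search with an honest server. In the \emph{simulated} experiment, $\EDB$ and the transcripts come from a stateful simulator. The simulator is given $1^\lambda$ and $N$. For each search $w$, it is given $|\DB(w)|$ and the set of earlier searches for the same keyword. The scheme is \emph{adaptively secure} if there is a PPT simulator for which no PPT adversary distinguishes the two experiments with non-negligible advantage.
\end{definition}

The adversary can compute every memory access of the server from $\EDB$ and the transcripts, so the definition covers the access pattern.

\begin{definition}[Ideal SSE]
A scheme has \emph{locality} $L$ and \emph{read efficiency} $R$ if the words that the server reads or writes in any search for $w$ form at most $L$ intervals, of total length at most $R\cdot\max\{1,|\DB(w)|\}$. It is \emph{ideal} if $L$ and $R$ are constants and $\EDB$ always has $O(N)$ words.
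\end{definition}

We use two standard tools. First, one-way functions imply pseudorandom functions (PRFs) with any polynomial input and output lengths \cite{GGM86,HILL99}. Second, any $N$ entries with distinct one-word keys and $O(1)$-word values can be stored in a dictionary of $O(N)$ words, in which a lookup reads $O(1)$ words \cite{FKS84}. With restarts, the dictionary is built in polynomial time except with probability $2^{-\lambda}$.

Every random choice below is from an explicit distribution with rational probabilities. It can be sampled from $\poly(\lambda)$ random bits up to statistical distance $2^{-\lambda}$. We treat such samples as exact, which changes all probabilities by a negligible amount.

\subsection{Organization}
Section~\ref{sect:table} constructs the table used within one group and proves that it is balanced and hides its size. Section~\ref{sect:packing} packs all groups of all classes into one array. Section~\ref{sect:sse} presents the SSE scheme and its analysis. Section~\ref{sect:ext} derives the page-efficient and dynamic versions.

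\section{A Balanced Table of Hidden Size}\label{sect:table}
This section is information-theoretic. We are given $m$ slots, numbered by $[m]$, where $m$ is a public power of two. We are also given $\ell$ lists, where $1\le\ell\le m$ is secret. We assign copies of the lists to slots, and a slot may receive several copies. Each list will be requested at most once. A request must name two slots, one of which holds the list.

\subsection{The Construction}
The \emph{capacity} $c$ is the least power of two with $c\ge\ell$. Thus $c\le m$ and $c<2\ell$. For $a\in[c]$, the \emph{window} $W_a$ is the $a$th aligned run of $m/c$ slots. For $e\ge0$, the positions of the $e$th backup table are
\[Y_e:=\{2^{e+3},\dots,2^{e+4}-1\}.\]
For an integer $y\ge0$, let $\rev_m(y)\in[m]$ be the number obtained by writing the lowest $\log m$ bits of $y$ in reverse order.

\begin{construction}\label{constr:table}
The table consists of the following two procedures.
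\begin{procbox}{$\Build$}
\textbf{Input}: $m$ and $\ell$ lists.
\begin{enumerate}
\item Give the lists distinct \emph{indices} in $[c]$, by a uniformly random injection.
\item Independently sample the \emph{secrets} of the table:
\begin{enumerate}
\item a uniform permutation $\sigma$ of $[c]$ and, for each $v\in[c]$, a uniform slot $h(v)\in W_{\sigma(v)}$;
\item for each $0\le e\le\log c$, a uniform bijection $\pi_e:[2^{e+3}]\to Y_e$.
\end{enumerate}
\item Assign a \emph{home copy} of the list with index $v$ to slot $h(v)$.
\item For each $0\le e\le\log c$ with $v<2^{e+2}$, assign a \emph{backup copy} of the list with index $v$ to slot $\rev_m(\pi_e(v))$.
\end{enumerate}
\end{procbox}
Let $v_1,v_2,\dots$ be the indices of the requested lists, in order. We call the $i$th request \emph{direct} if $v_i\ge2^{\lfloor\log i\rfloor+2}$.
\begin{procbox}{$\Probe(v_1,\dots,v_k)$}
\textbf{Input}: $m$, $c$, the secrets, and the distinct indices $v_1,\dots,v_k$, where $k\le\ell$.

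\noindent\textbf{Output}: a pair $(x,y)$, which names the slots $x$ and $\rev_m(y)$.
\begin{enumerate}
\item Let $e=\lfloor\log k\rfloor$. Let $u$ be the number of direct requests $i<k$, and let $U$ be the union of their windows $W_{\sigma(v_i)}$. Let
\[f=\frac{\bigl|\,[\min\{c,2^{e+2}\}]\setminus\{v_1,\dots,v_{k-1}\}\,\bigr|}{c-k+1}.\]
\item If request $k$ is direct, output $x=h(v_k)$ and $y=\pi_e(2^{e+2}+k)$.
\item Otherwise let $y=\pi_e(v_k)$. With probability $u/(cf)$ choose $x$ uniformly from $U$. With the remaining probability choose $x$ uniformly from $[m]\setminus U$. Output $(x,y)$.
\end{enumerate}
\end{procbox}
\end{construction}

\begin{lemma}\label{lem:correct}
$\Probe$ is well defined, and one of the two slots that it names holds a copy of the list with index $v_k$.
\end{lemma}
\begin{proof}
Since $k\le\ell\le c$, we have $e\le\log c$, so $\pi_e$ exists. Since $k<2^{e+1}$, the argument $2^{e+2}+k$ lies in its domain. Since $u\le k-1<c$, the set $[m]\setminus U$ is nonempty. The set $U$ is sampled with positive probability only if $u>0$.

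We check that $f>0$ and $u/(cf)\le1$. If $2^{e+2}\ge c$, then $f=1$. Otherwise the numerator of $f$ is at least $2^{e+2}-(k-1)>k-1\ge u$, and the denominator is at most $c$. In both cases $f>u/c$.

For a direct request, slot $x$ holds the home copy. For any other request we have $v_k<2^{e+2}$, so slot $\rev_m(y)$ holds a backup copy.
\end{proof}

\subsection{The Table Is Balanced}
The next bound holds for every outcome of the random choices.

\begin{lemma}\label{lem:balance}
The table contains at most $17c$ copies. Every aligned run of $2^r\le m$ slots receives at most $17c2^r/m+2$ copies.
\end{lemma}
\begin{proof}
Each window receives at most one home copy. Windows are aligned runs, so the given run meets exactly $\max\{1,c2^r/m\}$ of them.

Each backup copy has a position $y=\pi_e(v)$. These positions are distinct, because each $\pi_e$ is injective and the sets $Y_e$ are disjoint. They all lie in $[16c]$, because $e\le\log c$. Whether $\rev_m(y)$ lies in the run is determined by its highest $\log m-r$ bits. So it lies in the run exactly when $y$ belongs to one particular residue class modulo $m/2^r$. This modulus and $16c$ are both powers of two, so the class contains at most $\max\{1,16c2^r/m\}$ elements of $[16c]$.

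Adding the two bounds proves the second claim. Taking $2^r=m$ in them proves the first.
\end{proof}

\subsection{The Table Hides Its Size}
\begin{theorem}\label{thm:hiding}
Run $\Build$, and let an adversary request distinct lists adaptively. After its $i$th request the adversary sees the output $(x_i,y_i)$ of $\Probe$, and nothing else about the table. Let $k\le\ell$ and $e=\lfloor\log k\rfloor$. Conditioned on everything the adversary has seen before request $k$, the pair $(x_k,y_k)$ is uniformly distributed on
\[[m]\times\bigl(Y_e\setminus\{y_1,\dots,y_{k-1}\}\bigr).\]
In particular, this distribution does not depend on $\ell$ or $c$.
\end{theorem}
\begin{proof}
Fix the coins of the adversary. Since it never sees the placement, we may sample the randomness of $\Build$ lazily. We sample the index of a list when that list is requested. We sample $\sigma(v)$ and $h(v)$ when $v$ is the index of a direct request. We sample a value of $\pi_e$ when $\Probe$ evaluates it. These are the only values on which the outputs of $\Probe$ depend.

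Condition on all values sampled during the first $k-1$ requests, including the coins of $\Probe$. This fixes the view of the adversary, the next list it requests, and the quantities $u$, $U$ and $f$. It suffices to prove the claim under this finer conditioning.

The index $v_k$ is uniform on the $c-k+1$ indices not used so far. By the definition of $f$, request $k$ is therefore direct with probability $1-f$. So far $\sigma$ has been sampled only at the indices of earlier direct requests, and their windows make up $U$. Hence, if request $k$ is direct, then $W_{\sigma(v_k)}$ is a uniform window outside $U$, and $x_k=h(v_k)$ is uniform on $[m]\setminus U$. If the request is not direct, then $x_k$ is uniform on $U$ with probability $u/(cf)$, and is otherwise uniform on $[m]\setminus U$. Altogether,
\[\Pr[x_k\in U]=f\cdot\frac{u}{cf}=\frac uc=\frac{|U|}{m},\]
and $x_k$ is uniform within each of the sets $U$ and $[m]\setminus U$. Thus $x_k$ is uniform on $[m]$.

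Now condition also on $v_k$ and $x_k$. Each request $i$ with $\lfloor\log i\rfloor=e$ evaluates $\pi_e$ once, either at $v_i<2^{e+2}$ or at $2^{e+2}+i$. No other request evaluates $\pi_e$. These arguments are pairwise distinct, so $y_k$ is the value of $\pi_e$ at a fresh point. It is therefore uniform on the elements of $Y_e$ that have not yet been output.
\end{proof}

\section{Packing Lists of All Lengths}\label{sect:packing}
We now split the database into groups, apply Construction~\ref{constr:table} to each group, and store all the copies in one array of linear size.

\subsection{Classes and Groups}
Let $P$ be the power of two with $8N\le P<16N$. Let $\tau=\lceil\log^2N\rceil$, and let $G$ be the least power of two with $G\ge2\tau(\log P+1)$. Thus $G=\Theta(\log^3N)$. For $0\le j\le\log P$, put
\[n_j=P/2^j,\qquad m_j=\min\{2^j,G\}.\]
A nonempty list belongs to \emph{class} $j$ if $n_j/2<|\DB(w)|\le n_j$. Let $\mu_j$ be the number of lists in class $j$, divided by $2^j$. Rounding lengths up to powers of two at most doubles them, so
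\begin{equation}\label{eq:mass}
\sum_j\mu_j\le\frac{2N}{P}\le\frac14.
\end{equation}

Class $j$ has $2^j$ slots, numbered by $[2^j]$. They are divided into $2^j/m_j$ \emph{groups} of $m_j$ consecutive slots, so that slot $x$ of group $g$ is slot $gm_j+x$ of the class. A \emph{grouping} assigns each nonempty list to a group of its class. A \emph{random grouping} makes these assignments uniformly and independently.

\begin{definition}[Good Grouping]
A grouping is \emph{good} if, for every $j$ with $2^j>G$, each group of class $j$ receives at most $2\mu_jG+\tau$ lists.
\end{definition}

Given a grouping, let $\gamma_j$ be the largest value of $c/m_j$ over the nonempty groups of class $j$, where $c$ denotes the capacity of the group. Let $\gamma_j=0$ if the class has no lists.

\begin{lemma}\label{lem:good}
A random grouping is good except with probability at most $2P\cdot2^{-\tau}$, which is negligible. In a good grouping, each group of class $j$ has at most $m_j$ lists, and $\sum_j\gamma_j\le2$.
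\end{lemma}
\begin{proof}
Let $2^j>G$. The number $X$ of lists in a given group of class $j$ is binomial with mean $\nu=\mu_jG$. Hence $\mathbb E[2^X]\le\exp(\nu)\le2^{2\nu}$, and Markov's inequality gives $\Pr[X\ge2\nu+\tau]\le2^{-\tau}$. There are fewer than $2P$ groups in all, which proves the first claim.

Now suppose that the grouping is good. If $2^j\le G$, the only group of the class has $\mu_jm_j\le m_j$ lists, and $\gamma_j\le2\mu_j$. If $2^j>G$, each group has at most $2\mu_jG+\tau\le G/2+G/2$ lists, and $\gamma_j\le4\mu_j+2\tau/G$. By \eqref{eq:mass} and the choice of $G$,
\[\sum_j\gamma_j\le4\sum_j\mu_j+(\log P+1)\frac{2\tau}{G}\le2.\qedhere\]
\end{proof}

\subsection{The Shared Array}
The array has $38P$ \emph{cells}, each of which can hold one identifier. Slot $s$ of class $j$ corresponds to the interval of cells
\[I(j,s):=\{38n_js,\ \dots,\ 38n_j(s+1)-1\}.\]
Any two of these intervals are nested or disjoint.

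\begin{theorem}\label{thm:packing}
Fix a good grouping, and any outcome of $\Build$ on each nonempty group. One can find, in polynomial time, pairwise disjoint sets of cells, one for each copy, such that a copy assigned to slot $s$ of class $j$ receives $n_j$ cells of $I(j,s)$.
\end{theorem}
\begin{proof}
We first claim that an aligned run of $2^r$ slots of class $i$ receives at most $17\gamma_i2^r+2$ copies. If $2^r\le m_i$, the run lies within one group, and this is the second bound of Lemma~\ref{lem:balance}. Otherwise the run is a union of $2^r/m_i$ groups, and each contains at most $17\gamma_im_i$ copies by the first bound.

Fix an interval $I(j,s)$. For each $i\ge j$, the slots of class $i$ whose intervals lie inside $I(j,s)$ form an aligned run of length $2^{i-j}$. By the claim and Lemma~\ref{lem:good}, the number of cells needed by all copies assigned to such slots is at most
\begin{equation}\label{eq:load}
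\sum_{i\ge j}\bigl(17\gamma_i2^{i-j}+2\bigr)n_i=17n_j\sum_{i\ge j}\gamma_i+2\sum_{i\ge j}n_i\le34n_j+4n_j=|I(j,s)|.
\end{equation}

Now process the copies from the shortest to the longest, giving each one arbitrary free cells of its interval. Consider the turn of a copy with interval $I(j,s)$. Any earlier copy that occupies a cell of $I(j,s)$ has class at least $j$, so its own interval lies inside $I(j,s)$. All these earlier copies, together with the current one, are counted in \eqref{eq:load}. Hence at least $n_j$ cells of $I(j,s)$ are still free.
\end{proof}

\section{The Ideal SSE Construction}\label{sect:sse}
It remains to encrypt the array and to let a client with no memory run $\Probe$. Let $F$ be a PRF keyed by $\sk$. Its first argument separates its different uses, and its output is truncated to the length required. Tuples are encoded as strings of a fixed length.

The server stores the shared array, a dictionary, and one \emph{record} for each group, at a public address. A record consists of a public counter $k$ and an encryption of $(c,v_1,\dots,v_k)$, the capacity of the group together with the indices requested so far. This tuple has $O(G\log G)=\poly(\log N)$ bits, so it fits in one word.

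\begin{construction}\label{constr:sse}
The scheme is as follows.
\begin{procbox}{$\Setup(1^\lambda,N,\DB)$}
\begin{enumerate}
\item Sample $\sk$ and a random grouping. Abort if the grouping is not good.
\item Run $\Build$ with $m=m_j$ on each nonempty group $(j,g)$. Use fresh coins for the indices, and use $F(0,j,g)$ as the coins for the secrets.
\item Place the copies by Theorem~\ref{thm:packing}. In the cells given to a copy of $\DB(w)$, write the two-word pairs $(F(1,w),\mathsf{id})$ for $\mathsf{id}\in\DB(w)$. Fill all other cells with zeros. Then XOR the cell at each address $p$ with $F(4,p)$.
\item For each group $(j,g)$, create a record with counter $0$ and ciphertext $(c)\oplus F(5,j,g,0)$. Take $c=0$ if the group is empty.
\item For each keyword $w$ whose list lies in group $(j,g)$ and has index $v$, create an entry with the one-word key $F(1,w)$ and the three fields
\[\alpha=(j,g)\oplus F(2,w),\qquad\beta=v\oplus F(3,w),\qquad\bot.\]
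Add entries with uniformly random key, $\alpha$ and $\beta$, and with last field $\bot$, until there are $N$ entries. Abort if two keys coincide. Sort the entries by key and build the dictionary.
\item Output $\sk$, and let $\EDB$ consist of the array, the records and the dictionary.
\end{enumerate}
\end{procbox}
\begin{procbox}{$\Search(\sk,w)$}
\begin{enumerate}
\item The client sends $F(1,w)$ and $F(2,w)$.
\item The server looks up the key $F(1,w)$. If the key is absent, the server says so and the client outputs $\emptyset$. Otherwise the server recovers $(j,g)$ from $\alpha$. If the last field holds a pair $(x,y)$, the server goes to step 5. If not, it sends $(j,g)$, $\beta$ and the record of $(j,g)$.
\item Let the counter of the record be $k-1$. The client decrypts $(c,v_1,\dots,v_{k-1})$ from the record and $v_k$ from $\beta$. It recomputes the secrets from $c$ and $F(0,j,g)$, and runs $\Probe(v_1,\dots,v_k)$ with fresh coins. It sends the resulting pair $(x,y)$ and the ciphertext $(c,v_1,\dots,v_k)\oplus F(5,j,g,k)$.
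\item The server stores this ciphertext in the record and sets the counter to $k$. It writes $(x,y)$ in the last field of the entry.
\item The server sends the addresses and contents of the two intervals
\[I(j,\,gm_j+x)\qquad\text{and}\qquad I(j,\,gm_j+\rev_{m_j}(y)).\]
\item The client unmasks these cells. It outputs the set of identifiers in the cells whose first word is $F(1,w)$.
\end{enumerate}
\end{procbox}
\end{construction}

\begin{theorem}\label{thm:main}
If one-way functions exist, then Construction~\ref{constr:sse} is a correct, adaptively secure and ideal SSE scheme. The server stores $O(N)$ words. A search for $w$ reads $O(1)$ words and, if $\DB(w)\neq\emptyset$, two intervals of fewer than $152\,|\DB(w)|$ words each. It takes at most two round trips. It writes $O(1)$ words if $w$ has not been searched before, and otherwise writes nothing.
\end{theorem}

\begin{proof}
\emph{Efficiency.} The array has $76P=O(N)$ words. There are fewer than $2P$ records of $O(1)$ words each, and the dictionary has $O(N)$ words. Searches only overwrite existing fields. A search performs one lookup, accesses at most one record, and reads at most two intervals. For a list of class $j$, each interval has $76n_j<152\,|\DB(w)|$ words. The claims about writes and round trips can be read off the protocol.

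\medskip\noindent\emph{Correctness.} By Lemma~\ref{lem:good}, the grouping is good except with negligible probability. Consider the keys $F(1,w)$ of all stored or searched keywords, together with the padding keys. These are polynomially many pseudorandom words, so they are distinct and nonzero except with negligible probability. Suppose that both events hold and that the dictionary is built successfully. Then a keyword with an empty list is reported as absent. Steps 3 and 4 run at most once for each other keyword, so each group receives distinct requests. By Lemma~\ref{lem:correct} and Theorem~\ref{thm:packing}, one of the two intervals contains a complete copy of $\DB(w)$. A cell carries $F(1,w)$ only if it holds an element of $\DB(w)$. So the client outputs exactly $\DB(w)$. A repeated search reads the same two intervals, whose contents have not changed.

\medskip\noindent\emph{Security.} The simulator fills the array and the ciphertexts of the records with uniformly random words, and sets all counters to $0$. It builds the dictionary from $N$ entries with uniformly random key, $\alpha$ and $\beta$, and with last field $\bot$. It produces the messages of the client as follows, and runs the honest server on them.
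\begin{itemize}
\item For a repeated keyword, it resends the first message of the earlier search.
\item For a new keyword with an empty list, it sends two fresh random words.
\item For a new keyword with a nonempty list, it computes the class $j$ from $|\DB(w)|$ and picks a uniform group $g$ of that class. It picks a uniform entry among those not yet used, and sends its key together with $\alpha\oplus(j,g)$. Let $k-1$ be the counter of the group. The simulator picks a uniform $x\in[m_j]$, and a uniform $y\in Y_{\lfloor\log k\rfloor}$ among the values not yet sent for this group. It sends $(x,y)$ and a fresh random word.
\end{itemize}
We pass from the real experiment to this one through four hybrids.

In the first hybrid, $F$ is a truly random function. The whole experiment runs in polynomial time with oracle access to $F$, so this change is indistinguishable. The secrets of the groups are now independent and distributed as in $\Build$. From now on we disregard collisions among keys, zero keys, and failure to build the dictionary, all of which have negligible probability.

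In the second hybrid, every cell, every field $\beta$ and every record ciphertext is replaced by uniformly random bits, and the client is handed the underlying plaintexts directly. Each of the masks $F(3,w)$, $F(4,p)$ and $F(5,j,g,k)$ encrypts a single plaintext and is never sent. For the last of these, note that the counter increases with every write. Hence the view of the adversary has the same distribution as before. It now depends on the indices and secrets of a group only through the pairs $(x,y)$ sent for that group.

In the third hybrid, each pair $(x,y)$ is drawn as the simulator draws it. To see that nothing changes, fix a good grouping and any one group. The adversary and the rest of the experiment together form an adaptive adversary against this group, in the sense of Theorem~\ref{thm:hiding}. Conditioned on the view so far, the next pair for this group therefore has exactly the distribution used by the simulator. This holds at every search, so the two views are identically distributed.

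The third hybrid no longer needs $\Build$ or the packing to produce the view. In the fourth hybrid we drop them, and we no longer abort when the grouping is not good. By Lemma~\ref{lem:good}, the view changes by a negligible statistical distance.

In the fourth hybrid, the groups of the lists are independent and uniform. The key, $\alpha$ and $\beta$ of all $N$ entries are uniform and independent of the grouping, because $\alpha$ is masked by $F(2,w)$. The dictionary is built from the sorted entries, so it does not reveal which entry belongs to which keyword. Consequently, when a keyword with a nonempty list is first searched, its entry is uniform among the unused entries, its group is uniform and independent of that entry, and $F(2,w)=\alpha\oplus(j,g)$. For a new keyword with an empty list, $F(1,w)$ and $F(2,w)$ are fresh random words. This is the simulated experiment.
\end{proof}

\section{Page Efficiency and Insertions}\label{sect:ext}
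\subsection{Ideal Page-Efficient SSE}
Suppose that memory is divided into pages of $p$ words. The \emph{page efficiency} \cite{BBFMR21} of a scheme is the worst-case number of pages accessed by a search, divided by $\max\{1,\lceil|\DB(w)|/p\rceil\}$. The following implication from locality to page efficiency was observed in \cite{BBFMR21}.

\begin{corollary}\label{cor:page}
Construction~\ref{constr:sse} has storage $O(N)$ and page efficiency $O(1)$ for every page size $p$, and its client stores only a key.
\end{corollary}
\begin{proof}
An interval of $z$ words meets at most $z/p+2$ pages. By Theorem~\ref{thm:main}, a search accesses $O(1)$ intervals of total length $O(|\DB(w)|+1)$. It therefore accesses $O(|\DB(w)|/p+1)$ pages.
\end{proof}

\subsection{Ideal Searches with Insertions}
In a dynamic scheme the client may also add a new identifier to a list, as long as the total size stays at most $N$. As in \cite{MR22}, an insertion may reveal which list it touches, so we do not aim for forward privacy. Formally, we extend Definition~\ref{def:security} by letting the adversary request insertions. For each operation, the simulator is given its type and the set of earlier operations on the same keyword. For a search, it is also given the current length of the list.

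\begin{corollary}\label{cor:dynamic}
If one-way functions exist, then there is an adaptively secure dynamic SSE scheme with storage $O(N)$ and no restriction on list lengths, whose searches have constant locality and read efficiency in the worst case. An insertion accesses $O(1)$ words, amortized and in expectation.
\end{corollary}
\begin{proof}
Store the initial database with Construction~\ref{constr:sse}. To insert $\mathsf{id}$ under $w$, the client sends the tag $F(6,w)$ and the ciphertext $(r,\mathsf{id}\oplus F(7,r))$, for a fresh random word $r$. The server appends the ciphertext to a contiguous array associated with the tag. When this array is full, the server copies it to a new array of twice the size. A tag with $a$ insertions uses space for fewer than $4a$ ciphertexts in total, and copying costs $O(1)$ amortized accesses per insertion.

The server finds these arrays by dynamic perfect hashing \cite{DKM94}. This takes linear space, with $O(1)$ worst-case lookup cost and $O(1)$ expected amortized insertion cost. The server takes the coins for it from a stream that is independent of the client's secrets and is shown to the adversary. A search runs Construction~\ref{constr:sse} and also sends $F(6,w)$. This adds one lookup and one interval of $O(|\DB(w)|)$ words.

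The simulator uses a random tag for each distinct keyword and random words for the ciphertexts. These are indistinguishable from the real ones by the security of $F$, since the words $r$ are distinct except with negligible probability. It obtains the initial length of a searched list by subtracting the number of insertions under that keyword from the current length. It then runs the simulator of Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Expanded Discussion of Related Work}\label{app:related}
\paragraph*{Lower Bounds for Local SSE}
The bound of Cash and Tessaro \cite{CT14} is stated in terms of how much the reads of one search overlap those of others. This is a different measure from read efficiency. In our scheme, the interval of a long list contains the intervals of many short ones. Asharov, Segev and Shahaf \cite{ASS18} gave tight bounds for two frameworks. In the pad-and-split framework, lists of different lengths are stored separately. In the statistical-independence framework, the possible locations of different lists are chosen independently. Both concern schemes that do not modify the index while searching, and Construction~\ref{constr:sse} belongs to neither.

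\paragraph*{Allocation-Based Constructions}
The linear-space schemes of \cite{ANSS16,ASS18,DPP18,BBFMR21,MR22} give each list a few random candidate locations and then bound the load or the overflow. Security requires the failure probability to be negligible. This is hardest to ensure for the longest lists, of which there are very few. Even for items of a single size, Yeo \cite{Yeo23} showed that cuckoo hashing with negligible failure probability needs superconstant query overhead. The schemes of \cite{DPP18,MR22} place the troublesome lists in an ORAM. We use concentration only across groups, and within a group our bounds hold for every outcome. Tradeoffs with superlinear storage appear in \cite{CT14,ANSS16,DP17}.

\paragraph*{Oblivious RAM and Fake Accesses}
Several of our ingredients are borrowed. Reading a secretly permuted table at distinct real or dummy positions, and using tables of geometrically growing size, both come from Goldreich and Ostrovsky \cite{GO96}. Sending items to random partitions, whose identities can be revealed, is used in the ORAM of Stefanov, Shi and Song \cite{SSS12}. The bit-reversal order is the van der Corput sequence \cite{vdC35}. It has been used to schedule evictions in tree-based ORAM \cite{GGH13} and to improve disk locality in range ORAM \cite{rORAM19}; see also \cite{ACNPRS19} for locality-preserving ORAM. Adding fake accesses so that the overall distribution becomes uniform is the principle behind Pancake \cite{Pancake20}, where the distribution being hidden is that of the queries. To our knowledge, the use of these tools to hide the density of a balanced placement (Construction~\ref{constr:table}) is new.

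\paragraph*{Amortized Local Decoding}
Blocki and Zhang \cite{BZ25} call a code ideal when its rate, error tolerance and amortized locality are all constant, and we have adopted their term. Their consecutive interval queries correspond to locality in SSE, and their amortized locality corresponds to read efficiency. We use their idea of randomizing at an intermediate granularity, but none of their theorems. Their paper does not consider searchable encryption.

\end{document}
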